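\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{A short construction of subdivision rules from glued polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rushton constructed replacement rules for many 3-manifolds glued from polyhedra. He refined them to subdivision rules when the polyhedra are compact, right-angled and hyperbolic, and when the valences or the edge cycles are large. We give simpler proofs of these three theorems. The replacement rule follows from one observation about the ends of edges, and the seven cases of the right-angled theorem become one construction. We also show that the standing requirement that the approximating surfaces be spheres cannot be dropped from the replacement theorem, and that it holds automatically in the other two.
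\end{abstract}

\maketitle

\section{Introduction}

Cannon's conjecture asserts that a Gromov hyperbolic group whose boundary is a 2-sphere acts geometrically on hyperbolic 3-space. Cannon and Swenson \cite{CS}, building on \cite{Cannon}, recast it as a question about a recursively defined sequence of covers of the sphere. Cannon, Floyd and Parry \cite{CFP} introduced finite subdivision rules as a model for such recursions. A proof of the conjecture was announced in 2026 \cite{OAI}; nothing below depends on it.

Explicit rules that come from groups are hard to find. After treating alternating links \cite{Rlinks}, Rushton \cite{R} obtained a large supply by building the universal cover of a 3-manifold out of polyhedra, one layer at a time. His first theorem says that the successive boundary spheres are related by a replacement rule, in which every new polyhedron covers a fan of faces. His second and third theorems turn this into a subdivision rule by adding lines. Later papers give subdivision rules for right-angled manifolds of any dimension \cite{Rcube}, and rules on the 3-sphere for all hyperbolic groups \cite{Rhyp}. These use different tilings, and we know of no other proof of the three theorems.

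In this paper we reprove all three, numbered as in the arXiv version of \cite{R}. The original proof of Theorem \ref{thm:replace} excludes ``skew edges'' by an induction followed by a case analysis on valences. We keep the induction but use a simpler invariant: every edge has a \emph{clean end}. Two edges that are about to be covered can meet only at their other ends, and this forces a fan. The original proof of Theorem \ref{thm:right} goes through seven cases. We take the idea of its third case, in which three paths cross faces and three follow edges, and show that it applies to every fan. The six paths, or some of them, form a figure that reproduces itself, so no other case is needed. Our proof of Theorem \ref{thm:boundary} has weaker hypotheses than the original and does not need its results on tilings of surfaces.

One point about the statements needs care. The preliminaries of \cite{R} say that the boundaries of the layers must be spheres, but its first theorem does not repeat this. We state it as a hypothesis of Theorem \ref{thm:replace}, and we give an example showing that the theorem is false without it. In Theorems \ref{thm:right} and \ref{thm:boundary} it is proved rather than assumed.

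\section{Preliminaries}

We begin with the vocabulary of \cite{R}.

\begin{defi}
A \textbf{polyhedron} is a 3-ball whose boundary is divided into polygons with at least three sides, so that each vertex has valence at least three and two faces are disjoint or meet in one vertex or one edge. Faces that share an edge are \textbf{adjacent}.
\end{defi}

\begin{defi}
A \textbf{fan} is a single face or a union of consecutive faces around a vertex. A fan of two faces is a \textbf{pair}, and the fan of all faces at a vertex is its \textbf{star}. A fan is a disk, and we call its boundary circle the \textbf{rim}.
\end{defi}

\begin{defi}
A polyhedron is \textbf{spread out} if each fan meets each face outside it in the empty set, a vertex, an edge, or two adjacent edges. It is \textbf{weakly spread out} if this holds for pairs and it is not a tetrahedron.
\end{defi}

\begin{lemma}\label{lem:chord}
Let $D$ be a fan in a spread out polyhedron, or a fan of at most two faces in a weakly spread out polyhedron. Then every edge not in $D$ has an end not in $D$.
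\end{lemma}

\begin{proof}
Suppose that $e$ is not in $D$ but both its ends are. Each face at $e$ meets $D$ in a path of at most two edges joining these ends. So both faces are triangles, and the rim of $D$ is the boundary of their union. If $D$ has at most two faces, the polyhedron is then a tetrahedron.

It remains to see that a spread out polyhedron has no triangular face. Suppose that $vxy$ is one, and let $F$ be the other face at $xy$. Removing $vxy$ from the star of $v$ leaves a fan that contains $x$ and $y$ but not $xy$. This fan must contain two edges of $F$. Then the star contains three, a contradiction.
\end{proof}

In particular, spread out polyhedra are weakly spread out. The octahedron and icosahedron are listed as spread out in \cite{R}, but they have triangular faces and so do not quite meet the definition. They are weakly spread out, and Proposition \ref{prop:spheres} and Theorem \ref{thm:boundary} cover them.

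Let $M$ be a connected 3-manifold obtained by pairing the faces of polyhedra $P_1,\dots,P_k$. Vertices whose links are not spheres are deleted, or truncated to give boundary. The \textbf{cycle length} of an edge is the number of polyhedra around it; all such counts are made with multiplicity. \emph{Throughout, every cycle length is even and at least four.} Let $X$ be the universal cover of $M$, tiled by copies of the $P_i$, with the deleted vertices restored.

A \textbf{gallery} is a sequence of polyhedra of $X$, each joined to the next across a face. The complement of the vertices in $X$ is simply connected, so every closed gallery is a sum mod 2 of galleries that circle edges. This gives the following \textbf{parity principle}: if a set of faces has an even number of members around every edge, then every closed gallery crosses it an even number of times.

Fix a base polyhedron. The \textbf{level} of a polyhedron is the least number of faces crossed by a gallery from the base to it. By the parity principle for the set of all faces, the levels on the two sides of a face differ by exactly one. Let $B(n)$ be the union of the polyhedra of level at most $n$, and let $S(n)$ be the union of the faces between levels $n$ and $n+1$. A polyhedron $P$ of level $n+1$ has \textbf{lower} faces in $S(n)$ and \textbf{upper} faces in $S(n+1)$. We write $D(P)$ and $U(P)$ for their unions, regarded as subsets of the model of $P$.

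\begin{defi}
The \textbf{weight} of an edge of $S(n)$ is the number of polyhedra of $B(n)$ around it. The edge is \textbf{burdened} if its weight exceeds one, and \textbf{loaded} if its weight is one less than its cycle length. Loaded edges are burdened. The \textbf{label} of a face of $S(n)$ records the face of $P_1,\dots,P_k$ of which it is a copy, seen from $B(n)$, and the weights of its edges.
\end{defi}

\begin{defi}
We have a \textbf{replacement rule} if the labels determine a grouping of the faces of $S(n)$ into disks of finitely many kinds, and $S(n+1)$ arises by exchanging each disk for a labelled disk that has the same boundary and depends only on its kind.

A \textbf{subdivision rule} is a sequence of tilings of the sphere, each subdividing the one before, with finitely many tile types. The type of a tile must determine its subdivision and the types of its subtiles.
\end{defi}

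\section{Finding replacement rules}

\begin{thm}\label{thm:replace}
Let $M$ be glued from spread out polyhedra, with edge cycles of even length at least four, and suppose that every $S(n)$ is a sphere. Then $M$ has a replacement rule in which each new polyhedron is attached to the previous stage along exactly one fan.
\end{thm}

\begin{proof}
Let $P$ have level $n+1$. We first record three consequences of the sphere hypothesis.

(a) \emph{An edge of a lower face of $P$ is loaded in $S(n)$ if and only if both faces of $P$ at that edge are lower.} Indeed, only two faces of the surface $S(n)$ meet at the edge, so the polyhedra around it that are missing from $B(n)$ are consecutive.

(b) \emph{A vertex or edge of $P$ outside $D(P)$ lies in no other polyhedron of $B(n+1)$.} The upper faces of $P$ already surround it in the surface $S(n+1)$, and a gallery around it from another polyhedron of $B(n+1)$ to $P$ would cross a further face of $S(n+1)$. Thus $P$ meets $B(n)$ only in $D(P)$, and an edge of $U(P)$ is burdened in $S(n+1)$ exactly when it lies in $D(P)$.

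(c) \emph{The lower faces of $P$ are connected through loaded edges.} Let $C$ be a maximal set of lower faces so connected. By (a), its boundary mod 2 lies in the sphere $S(n+1)$, so it bounds a set $W$ of faces there. If some lower face were not in $C$, a gallery could enter $P$ through $C$, leave through that face, and close up in $B(n)$. It would cross $C\cup W$ once, contrary to the parity principle.

\medskip
Call an end $u$ of an edge $e$ of $S(n)$ \textbf{clean} if, in both faces of $S(n)$ at $e$, the other edge at $u$ is unburdened. We prove by induction on $n$ that
\begin{enumerate}
\item each face of $S(n)$ has at most two burdened edges, and if there are two they are adjacent;
\item each edge of $S(n)$ has a clean end.
\end{enumerate}
In $S(0)$ no edge is burdened. Assume (1) and (2) for $S(n)$.

By (c) and (1), the lower faces of $P$ form a chain, open or closed, in which consecutive loaded edges share an end. A shared end is clean for neither edge. By (2), each edge has at most one end that is not clean, so all the loaded edges of the chain meet at the same vertex. Hence $D(P)$ is a fan. Since $P$ is spread out, (b) now gives (1) for $S(n+1)$.

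To prove (2), let $e$ be an edge of $U(P)$. If $e$ is not in $D(P)$, then Lemma \ref{lem:chord} gives an end outside $D(P)$, and this end is clean by (b). Otherwise $e$ is on the rim of $D(P)$, and it has an end $u$ that is clean in $S(n)$. Let $F$ be the lower face of $P$ at $e$. The other edge of $F$ at $u$ is not loaded, so by (a) it is also on the rim. Thus $F$ is the only lower face of $P$ at $u$. The upper face at $e$ shares only $e$ with $F$, so its other edge at $u$ is outside $D(P)$ and is unburdened. The same argument applies on the other side of $e$, so $u$ is still clean in $S(n+1)$.

Finally, the labels show which edges are loaded, and so determine the fans. The face pairings determine which polyhedron covers each fan. Rim edges gain two in weight and new edges have weight one, so the labels on $D(P)$ determine those on $U(P)$. There are finitely many labelled fans, so this is a replacement rule.
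\end{proof}

The next example shows that the sphere hypothesis is needed. It uses a standard cube complex from the theory of right-angled Coxeter groups \cite{Davis}.

\begin{example}
Remove a triangle from each of two octahedral spheres and glue the resulting disks along their boundaries. This gives a triangulated sphere $L$ with nine vertices, each of valence four or six. Let $M\subset[0,1]^9$ be the union of the cells of the 9-cube whose varying coordinates span a simplex of $L$. Every vertex link is $L$. So $M$ is a closed 3-manifold glued from cubes, which are spread out, and its cycle lengths are four and six.

The three vertices on the gluing circle do not span a triangle of $L$. Projection to these three coordinates therefore retracts $M$ onto the sphere $\partial[0,1]^3$, and $\pi_2(M)\neq0$. But a space built from one polyhedron by attaching others along fans is contractible. So the conclusion of Theorem \ref{thm:replace} fails for $M$.
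\end{example}

For the gluings of the next section, the hypothesis holds automatically.

\begin{prop}\label{prop:spheres}
Assume one of the following.
\begin{enumerate}
\item[(R)] The $P_i$ are spread out, all their vertices are trivalent, and all cycle lengths are four.
\item[(B)] The $P_i$ are weakly spread out, and no edge with a trivalent end has cycle length four.
\end{enumerate}
Then every $S(n)$ is a sphere and the conclusion of Theorem \ref{thm:replace} holds. In case (B), a face with a loaded edge has no other burdened edge, so only single faces and pairs are covered.
\end{prop}

\begin{proof}
We build the $B(n)$ abstractly and identify their union with $X$ afterwards. Start with one polyhedron. At each stage, sort the boundary faces into groups connected through loaded edges, and attach to each group the polyhedron prescribed by the face pairings. The two faces at a loaded edge are paired with adjacent faces of the one polyhedron missing there. So the step can be carried out, along fans, if every group is a single face, a pair, or (in case (R)) three faces surrounding a vertex.

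Suppose this has been so up to $B(n)$. The burdened edges of a face of $S(n)$ are the ones it shares with a rim, so there are at most two, and if two they are adjacent. We check the groups in $S(n)$.

In case (B), assume the last assertion of the proposition for $S(n-1)$; it is trivial for $S(0)$. Then the rim edges of a pair in $S(n-1)$ have weight one. A face of $S(n)$ with two burdened edges meets such a pair in two adjacent edges. Their common vertex is surrounded by that face and the two faces of the pair, so it is trivalent. Both edges now have weight three and cycle length at least six, so neither is loaded. This proves the assertion for $S(n)$.

In case (R), burdened edges are loaded. A vertex first appears with three unburdened edges. One stage later it has six edges, alternately loaded and unburdened. One stage after that it has three edges, all loaded. Its three faces then have no further loaded edges, so they form a group and the vertex is covered. A face can have two loaded edges only at a vertex in this third state, so all other groups are single faces or pairs.

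Each new polyhedron lies over its fan like a lens in an outer collar of $B(n)$, so every $B(n)$ is a ball. The weight of an edge starts at one and grows by two until the edge is loaded, and the next stage completes its cycle. Hence the union of the $B(n)$, with vertices removed, is a simply connected cover of $M$ with vertices removed. The union is therefore $X$, and the layers are the levels. The labels give a replacement rule as before.
\end{proof}

\section{Turning replacement rules into subdivision rules}

When $P$ is attached, the loaded edges in $D(P)$ disappear. To obtain a subdivision we must redraw them in $U(P)$, adding lines to faces where necessary, and these lines must later be redrawn in turn. More precisely, we need homeomorphisms $D(P)\to U(P)$ that fix the rim and carry edges and added lines into edges and added lines. Together they identify $S(n)$ with $S(n+1)$. The task is to do this with finitely many tile types.

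We begin with compact right-angled hyperbolic polyhedra. Their vertices are trivalent, their faces have at least five sides, and they have no prismatic 3-circuits or 4-circuits \cite{Andreev, Pogorelov}. The last two conditions say the following.
\begin{enumerate}
\item[(A1)] Three pairwise adjacent faces have a common vertex.
\item[(A2)] If four faces are adjacent in a cycle, then two opposite ones are adjacent.
\end{enumerate}
The faces of a fan are pairwise adjacent. By (A1), a face outside the fan that meets two of them does so in adjacent edges, and one meeting three would be a triangle. So these polyhedra are spread out, and Proposition \ref{prop:spheres}(R) applies to manifolds glued from them.

Fix a fan $D$ in such a polyhedron. A face outside $D$ is a \textbf{border} face if it meets $D$, and an \textbf{inner} face otherwise. An edge of a border face is \textbf{far} if it misses $D$. The next lemma is a form of the familiar facts about belts in these polyhedra; compare \cite{BE}.

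\begin{lemma}\label{lem:inner}
Every border face has a far edge, every far edge lies in an inner face, and the inner faces form a disk.
\end{lemma}

\begin{proof}
A border face has at least five edges, of which at most four meet $D$. Now suppose that border faces $R$ and $R'$ are adjacent. They are adjacent to faces $A$ and $A'$ of $D$, and by (A2) we may take $A=A'$. By (A1), the edge $R\cap R'$ meets $A$, so it is not far.

Thus the inner faces form a subsurface of the sphere whose boundary consists of all the far edges. The far edges of one border face form an arc, and the arcs of consecutive border faces share an endpoint. So the boundary is connected, and the subsurface is a disk.
\end{proof}

The \textbf{port} of a border face $R$ is the middle of $R\cap D$, that is, the midpoint of its one edge or the common vertex of its two edges. So the ports are the points where interior edges of $D$ reach the rim, together with the midpoints of the rim edges that miss these points. From every rim vertex that is not a port, an edge leads away from $D$.

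\begin{defi}
A \textbf{spider} in $D$, or in the complementary disk, consists of an interior point, the \textbf{head}, and otherwise disjoint arcs from the head to the rim, the \textbf{legs}. Two or three of them are \textbf{main legs}. These end at ports and cut the disk into \textbf{sectors}. Each sector contains at most one more leg, its \textbf{side leg}, which ends at a port or a vertex. The rim ends of the legs are the \textbf{feet}.
\end{defi}

\begin{thm}\label{thm:right}
Let $M$ be glued from compact right-angled hyperbolic polyhedra. Then its replacement rule becomes a subdivision rule after at most six lines are added to each face.
\end{thm}

\begin{proof}
We add lines so that, in every fan $D(P)$, the loaded edges and added lines form a spider, unless there are none. There are none in $S(0)$. We count heads and midpoints of edges as vertices of the resulting tilings, but below ``vertex'' means a vertex of a polyhedron.

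\medskip\noindent\textbf{Redrawing a spider.}
Given a spider in $D(P)$, we draw one in $U(P)$ with the same feet. Take the dual graph of the disk of inner faces, drawn through the midpoints of edges. Attach each main foot to it by an arc that crosses the foot's border face and a far edge. By Lemma \ref{lem:inner}, this gives a connected graph. A minimal subtree containing the main feet has two or three leaves, so it consists of arcs running to these feet from the center of an inner face $T$. These are the new main legs.

They cut the upper faces into pieces. In each piece, the vertices off the rim form a nonempty path of edges, and adjacent pieces of one sector share such a vertex. Hence the vertices off the rim in any one sector are connected by edges within that sector. One of them is a vertex of $T$.

To draw a side leg, first go from its foot to a vertex off the rim. Use an edge if the foot is not a port. If it is a port, use a new line across its border face, which no main leg enters. Then follow edges within the sector to a vertex of $T$, and finish with a new line to the head.

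Since the two spiders have the same feet, there is a homeomorphism $D(P)\to U(P)$ that fixes the rim and carries one to the other. If $D(P)$ is a star, we send the midpoint of each loaded edge to the point where the new main leg crosses a far edge. The new tiling then subdivides the old one.

\medskip\noindent\textbf{The new lines form spiders.}
The loaded edges of an upper face are its rim edges. So an inner face is a fan by itself at the next stage, and the midpoints of its edges are its ports. It contains nothing, or a line between two midpoints, or (if it is $T$) the central part of the spider just drawn. In the last two cases this is a spider.

A border face contains at most one line. This line runs from its port to an end or the midpoint of a far edge. At the next stage the face belongs to a pair or a star, and its old port is the middle of the loaded edge of the pair or the center of the star. Take this point as head and the loaded edges as main legs. The sectors are then the faces of the fan, and the added lines are side legs. Their feet are vertices or ports, since far edges miss the loaded edges.

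\medskip\noindent\textbf{Tile types.}
Let the type of a tile record its fan (as a fan in some $P_i$), the main feet, the sector containing the tile, the foot of that sector's side leg, and the side of this leg on which the tile lies. Entries that do not apply are omitted. There are finitely many types.

Choose the new main legs once for each fan and set of main feet. Then choose the new side leg once for each sector and foot. The type of a tile now determines its subdivision. For a subtile in an upper face $F$, the position of $F$ determines its loaded edges and hence its next fan. The remaining entries of the subtile's type depend only on the main legs and on the side leg of the sector in which it lies. So these too are determined by the type of the original tile.
\end{proof}

For example, in the dodecahedron a single face, a pair and a star leave six, four and three inner faces, and the same construction serves for all three.

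We turn to the last theorem. Its hypothesis holds if all valences exceed three, or if all cycle lengths exceed four; these are the two cases treated in \cite{R}. It is remarked there that only small fans need to be checked, which is why weakly spread out polyhedra suffice.

\begin{thm}\label{thm:boundary}
Let $M$ be glued from weakly spread out polyhedra, with edge cycles of even length at least four. Suppose that no edge with a trivalent end has cycle length four. Then its replacement rule becomes a subdivision rule after at most one diagonal is added to each face.
\end{thm}

\begin{proof}
We add diagonals only to faces with two burdened edges. By Proposition \ref{prop:spheres}(B), such a face is a fan by itself, and every fan is a single face or a pair. So each $D(P)$ contains at most one arc to be redrawn, either a loaded edge or a diagonal. It joins two rim vertices $x$ and $y$.

Each upper face meets $D(P)$ in a connected set, if at all. By Lemma \ref{lem:chord}, its vertices off the rim form a nonempty path, and adjacent upper faces share such a vertex. So the vertices of $U(P)$ off the rim are connected by edges.

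Join $x$ to one of them by an edge, if possible. Otherwise $x$ lies in just one upper face, which has two rim edges at $x$, and we use a diagonal of that face. Do the same for $y$. No face receives two diagonals, since none has three rim edges. Now complete the arc from $x$ to $y$ along edges off the rim.

Choose this arc once for each fan and each $\{x,y\}$. Let the type of a tile be the label of its face, together with the diagonal, if any, and the side of it on which the tile lies. The label determines the fan and the weights on its rim, since the rim edges of a pair all have weight one. So the type determines the subdivision and the types of the subtiles.
\end{proof}

Theorem \ref{thm:boundary} includes the Borromean rings complement, glued from two octahedra with cycle length four, and all gluings of cubes with cycle length six. We have not shown that every replacement rule from Theorem \ref{thm:replace} can be made into a subdivision rule. Lemma \ref{lem:inner} already fails for the cube, where a star leaves no inner faces, although the 3-torus is treated by hand in \cite{R}.

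\begin{thebibliography}{99}

\bibitem{Andreev} E. M. Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Mat. Sb. \textbf{81(123)} (1970), 445--478.

\bibitem{BE} V. M. Buchstaber and N. Erokhovets, \emph{Fullerenes, polytopes and toric topology}, arXiv:1609.02949.

\bibitem{Cannon} J. W. Cannon, \emph{The combinatorial Riemann mapping theorem}, Acta Math. \textbf{173} (1994), 155--234.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Finite subdivision rules}, Conform. Geom. Dyn. \textbf{5} (2001), 153--196.

\bibitem{CS} J. W. Cannon and E. L. Swenson, \emph{Recognizing constant curvature discrete groups in dimension 3}, Trans. Amer. Math. Soc. \textbf{350} (1998), 809--849.

\bibitem{Davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{OAI} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint, September 2026, github.com/openai/math.

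\bibitem{Pogorelov} A. V. Pogorelov, \emph{A regular partition of Lobachevskian space}, Mat. Zametki \textbf{1} (1967), 3--8.

\bibitem{Rlinks} B. Rushton, \emph{Constructing subdivision rules from alternating links}, arXiv:0907.5554.

\bibitem{R} B. Rushton, \emph{Creating subdivision rules from polyhedra with identifications}, arXiv:1201.5176. Published as \emph{Constructing subdivision rules from polyhedra with identifications}, Algebr. Geom. Topol. \textbf{12} (2012), 1961--1992.

\bibitem{Rcube} B. Rushton, \emph{Subdivision rules for special cubulated groups}, arXiv:1307.1788.

\bibitem{Rhyp} B. Rushton, \emph{Subdivision rules for all Gromov hyperbolic groups}, arXiv:1708.02366.

\end{thebibliography}

\end{document}
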